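\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Zs}{\mathbb{Z}}
\newcommand{\Ks}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cf}{{c\uparrow}}
\newcommand{\noi}{\noindent}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\epf}{\ $\Box$\bigskip}
\newtheorem{THE}{Theorem}[section]
\newtheorem{LE}[THE]{Lemma}
\newtheorem{PROP}[THE]{Proposition}
\newtheorem{DEF}[THE]{Definition}

\begin{document}

\title{Morse Novikov Theory and Smooth Disks of Degree One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harvey and Minervini proved that the stable manifolds of a weakly proper Smale gradient flow span a complex of currents which computes \emph{cohomology with compact forward supports}, and they deduced that Novikov homology is a cohomology of this kind. We give a short, self-contained proof, for an arbitrary metric and with real or integer coefficients. The desingularization of the stable manifolds is replaced by one observation: below any given level, a stable manifold is covered with \emph{degree one} by a smooth map of a closed disk.
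\end{abstract}

\section*{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Harvey and Minervini [HM]. That theorem has a Morse theoretic form (Theorems 2.5 and 2.8 of [HM]) and a Novikov theoretic form (Theorems 3.5, 3.8 and 4.5). We prove both, under the original hypotheses and without using any result of [HM].

\subsection*{Part 1 : Morse theory}

Let $f$ be a Morse function, possibly not proper, on a manifold $Y$. The theorem compares the complex $\cS^*_\cf$, spanned by the stable manifolds $S_x$, with the complexes of forms, currents and chains having compact forward support. The comparison maps are the inclusion $\bI$ and the operator
\begin{equation}\label{eq:P}
\bP(\alpha)=\sum_{x}\Big(\int_{U_x}\alpha\Big)\,S_x ,
\end{equation}
where $U_x$ is the unstable manifold of the critical point $x$. Much of the difficulty is in showing that these maps exist: $S_x$ must have locally finite volume, it must be a smooth chain, and its boundary must be a sum of stable manifolds.

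For flows in standard linear form near the critical points, the currents $S_x$ were constructed by Laudenbach [La] and by Harvey and Lawson [HL]. For a general metric, [HM] relies on a theorem quoted from Minervini's thesis [M]. There the closures of the stable manifolds and of the total graph of the flow are stratified, and then resolved by manifolds with corners. Cibotaru and Pereira [CP] give another resolution, combining Minervini's local analysis with the induction over critical levels of Latschev [Lt]. General metrics are also treated by Qin [Q] and Wehrheim [W], using topological conjugacy, and by Abbondandolo and Majer [AM], using invariant foliations. These methods yield continuous parametrizations, which do not control volume.

The construction closest to ours is that of [AM], where a cell is parametrized by a closed disk, continuously and bijectively in the interior. We give up injectivity and gain smoothness. Take a small sphere around $x$ in $S_x$ and let it flow upward. Whenever part of it is caught by a critical point $y$, flatten that part onto $S_y$ with a cutoff function. After finitely many steps every point of the sphere lies on a stable manifold of smaller dimension or above a prescribed level. The track of this deformation is a smooth disk which covers $S_x$ with degree one below that level. Finite volume, the chain structure and the boundary formula all follow at once. The domain is the same sphere throughout, so no resolution, gluing theorem or regular stratification is needed.

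The rest is the classical cellular argument (cf.\ [Mi], [La]). A sublevel set of $f$ consists of the cells $U_x$ and a product with $[0,\infty)$, which has no compactly supported cohomology. One then takes an inverse limit over the levels, as Pajitnov does for the Novikov complex in [P2].

We define $\bP$ by formula (\ref{eq:P}). In [HM] the same operator is also obtained as a limit of pullbacks under the flow. That description and the stratification theorem are tools of the original proof, and they are neither used nor reproved here.

\subsection*{Part 2 : Novikov theory}

As in [HM], Part 1 is applied on the covering where a closed 1-form becomes exact. It identifies the homology of Novikov's complex [N] with cohomology with compact forward supports. Pajitnov's theorem [P2], which is included in the main theorem of [HM], then follows by computing this cohomology with a lifted triangulation. The modification of the flow by Latour's trick [L] is not required.

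The necessary properties of the Novikov ring are due to Sikorav and Pajitnov, cf.\ [P1], [F]. An appendix gives short proofs, which avoid the conical ring used in [HM].

\section{Stable Manifolds as Chains}

Let $f$ be a Morse function with complete gradient on an oriented Riemannian manifold $Y$ of dimension $n$. We write $\psi_t$ for the flow of $+\mathrm{grad}\,f$, which is $\phi_{-t}$ in [HM], but keep the names used there. Thus a critical point $x$, of index $\#x$, has \textbf{stable} and \textbf{unstable manifolds}
\[
S_x=\{p\mid \lim_{t\to-\infty}\psi_t(p)=x\},\qquad
U_x=\{p\mid \lim_{t\to+\infty}\psi_t(p)=x\}.
\]
By the stable manifold theorem for gradients, these are embedded copies of $\Rs^{n-\#x}$ and $\Rs^{\#x}$. We orient them so that $U_x$ followed by $S_x$ gives the orientation of $Y$. For small $\varepsilon>0$ the sets $D_x=S_x\cap\{f\le f(x)+\varepsilon\}$ and $U_x\cap\{f\ge f(x)-\varepsilon\}$ are compact disks with boundary transversal to the flow. In particular
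\begin{equation}\label{eq:top}
\overline{U_x}\cap\{f\ge f(x)\}=\{x\}.
\end{equation}
Put $Y_b=\{f\le b\}$, and $K^+=\bigcup_{t\ge0}\psi_t(K)$ for $K\subset Y$.

\begin{DEF}
The flow is \textbf{Smale} if every $S_x$ is transversal to every $U_y$. It is \textbf{weakly proper} if broken flow lines meet the sets $f^{-1}([a,b])$ in compact sets. A closed subset of $Y$ is \textbf{compact/forward} (c/f) if it meets every $Y_b$ in a compact set.
\end{DEF}

In Sections 1 and 2 the flow is Smale and weakly proper. Both conditions are unchanged when $f$ is replaced by $-f$. The first gives, by counting dimensions,
\begin{equation}\label{eq:smale}
(S_x\setminus\{x\})\cap U_y=\emptyset\quad\text{if }\#y\le\#x .
\end{equation}
The second is used only as follows: \emph{a half orbit on which $f$ is bounded is relatively compact, and hence converges to a critical point.}

\begin{LE}\label{LE:compact}
If $K$ is compact, the closure of $K^+$ is compact/forward.
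\end{LE}

\pf Fix $b$, and call a point \emph{good} if it has a neighborhood $N$ with $N^+\cap Y_b$ relatively compact. It suffices to show that all points are good. The good points form an open set containing $\{f>b\}$, and $p$ is good if $\psi_t(p)$ is good for some $t\ge0$. So every bad point lies in $U_x$ for some bad critical point $x$.

Suppose $x$ is a bad critical point of maximal index. By (\ref{eq:smale}), all points of $S_x\setminus\{x\}$ are good. Let $B$ be a small closed ball around $x$. The points of $\partial B$ whose backward orbit stays in $B$ form a compact subset $Q$ of $S_x\setminus\{x\}$. Hence $Q$ has a neighborhood $N$ with $N^+\cap Y_b$ relatively compact. As the initial point of an orbit tends to $x$, its first exit time from $B$ tends to infinity, so the exit points can accumulate only in $Q$. Thus orbits starting near $x$ stay in $B\cup N^+$, and $x$ is good, a contradiction.\epf

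The next lemma contains all the analysis we need. It is a version with parameters of the inclination lemma of Palis, cf.\ [Pa], [De]. The proof uses Shilnikov's boundary value problem [S] and the time change $t=s/(1-s)$, as in [M].

\begin{LE}[Flattening]\label{LE:flat}
Let $g:M\to Y$ be a smooth map transversal to $U_y$, let $C\subset g^{-1}(U_y)$ be compact, and let $O$ be a neighborhood of $y$. Replace $g$ by $\psi_T\circ g$ with $T$ large. Then $C$ has an open neighborhood $N\cong B\times Z$, where $B$ is a ball centered at $0$, and there is a smooth homotopy $G_s:N\to O$, $0\le s\le1$, with $G_0=g$, such that:
\begin{enumerate}
\item[(i)] $G_s^{-1}(U_y)=\{0\}\times Z$ for all $s$;
\item[(ii)] for $s<1$ and $t=s/(1-s)$ we have $G_s=\psi_t\circ g\circ\theta_t$, where $\theta_t:N\to N$ is a local diffeomorphism of the form $(\xi,z)\mapsto(\xi',z)$ with $|\xi'|\le|\xi|$;
\item[(iii)] $G_1$ is a submersion into $S_y$.
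\end{enumerate}
\end{LE}

\pf Take coordinates $w=(u,v)$ inside $O$, centered and orthonormal at $y$, in which $S_y=\{v=0\}$ and $U_y=\{u=0\}$. The flow is given by
\[
\dot u=V_1(w)=A_1u+a_1(w)u,\qquad \dot v=V_2(w)=-A_2v+a_2(w)v,
\]
where the $A_i$ are symmetric with eigenvalues $\ge\lambda>0$ and the matrices $a_i$ vanish at $0$. Put $|w|=\max(|u|,|v|)$, and choose $\varepsilon$ so that $|a_i|+\varepsilon|Da_i|\le\lambda/4$ on the box $|w|\le\varepsilon$. This inequality persists if the coordinate $u$ is multiplied by a constant greater than $1$.

For large $T$ the set $g(C)$ lies in $\{u=0,\ |v|<\varepsilon/2\}$. Let $Z$ be a small, relatively compact neighborhood of $C$ in the manifold $g^{-1}(U_y)$. By transversality, a tubular neighborhood of $Z$ has coordinates $(u,z)$ in which $g(u,z)=(u,h(u,z))$. After multiplying $u$ by a large constant, $h$ is smooth on $\{|u|\le\varepsilon\}\times\overline Z$, with $|h|\le\varepsilon/2$ and $|\partial_uh|\le1/4$. Let $B=\{|\xi|<\varepsilon/2\}$.

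Given $t\ge0$ and $(\xi,z)\in B\times Z$, we look for an orbit $w$ in the box, defined on $[0,t]$, with $u(t)=\xi$ and $v(0)=h(u(0),z)$. This is the fixed point problem
\begin{align*}
u(\tau)&=e^{(\tau-t)A_1}\xi-\int_\tau^t e^{(\tau-r)A_1}a_1(w(r))\,u(r)\,dr,\\
v(\tau)&=e^{-\tau A_2}h(u(0),z)+\int_0^\tau e^{(r-\tau)A_2}a_2(w(r))\,v(r)\,dr .
\end{align*}
In the sup norm, the two integral operators have norm at most $1/\lambda$. So the right side sends the $\varepsilon$-ball of continuous paths into the $3\varepsilon/4$-ball, with Lipschitz constant at most $1/2$, and its derivatives of each order in $(w,\xi,z)$ are bounded independently of $t$. There is therefore a unique solution, smooth in $(\xi,z)$. Differentiating the fixed point equation shows, by induction on the order, that its derivatives in $(\xi,z)$ are bounded independently of $t$.

Set $\theta_t(\xi,z)=(u(0),z)$ and $H(\xi,z,t)=v(t)$, so that
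\[
\psi_t\circ g\circ\theta_t(\xi,z)=(\xi,H(\xi,z,t)).
\]
The first component of this identity shows that $\theta_t$ is a local diffeomorphism, and, by the implicit function theorem, that $\theta$ and $H$ are smooth in $(\xi,z,t)$. Differentiating $v(t)=H(u(t),z,t)$ along an orbit gives
\[
\partial_tH=V_2(\xi,H)-\partial_\xi H\cdot V_1(\xi,H).
\]
Hence all derivatives of $H$, including those in $t$, are bounded.

Along orbits in the box, $|u|$ is nondecreasing and $|v|$ decays at rate at least $\lambda/2$. Thus $|u(0)|\le|\xi|$ and $|H|\le\varepsilon e^{-\lambda t/2}$. Apply the interpolation inequality $\|H\|_{C^j}^2\le c_j\|H\|_{C^0}\|H\|_{C^{2j}}$ on the translates in $t$ of a small cube. It shows that every derivative of $H$ decays exponentially in $t$, locally uniformly in $(\xi,z)$. Consequently $G_s(\xi,z)=(\xi,H(\xi,z,s/(1-s)))$ extends smoothly to $s=1$, with $G_1(\xi,z)=(\xi,0)$.\epf

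Call a smooth map into $Y$ \textbf{transversal} if it is transversal to every $U_y$. The following lemma is the main step.

\begin{LE}[Deformation]\label{LE:deform}
Let $M$ be a closed manifold, $g_0:M\to Y$ a transversal map, and $b\in\Rs$. There is a finite union $\Sigma$ of stable manifolds of dimension at most $\dim M$ such that $g_0$ is smoothly homotopic, inside $g_0(M)^+\cup\Sigma$, to a map with image in $\Sigma\cup\{f>b\}$.
\end{LE}

\pf Let $A$ be the closure of $g_0(M)^+$. By Lemma \ref{LE:compact}, $A\cap Y_b$ contains finitely many critical points $y_1,\dots,y_l$, which we number so that $f(y_1)\le\dots\le f(y_l)$. Let $\Sigma$ be the union of those $S_{y_i}$ which have dimension at most $\dim M$. All deformations will take place in the set $E=g_0(M)^+\cup(\Sigma\cap A)$, which is preserved by $\psi_t$ for $t\ge0$.

For a map $g$, let $R(g)$ be the closure of $M\setminus g^{-1}(\Sigma)$. Thus $p\notin R(g)$ means that $g$ sends a neighborhood of $p$ into $\Sigma$. By induction on $i$ we deform $g_0$ to a transversal map $g$ such that
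\begin{equation*}
g(R(g))\ \text{ is disjoint from }\ U_{y_1},\dots,U_{y_i}.\tag{$*_i$}
\end{equation*}
This suffices. Indeed, under $(*_l)$ every orbit starting in the compact set $g(R(g))$ rises above $b$, so $\psi_T\circ g$ has image in $\Sigma\cup\{f>b\}$ for large $T$.

Assume $(*_{i-1})$, and put $y=y_i$ and $C=R(g)\cap g^{-1}(U_y)$. The set $C$ is compact. For if $p\in\overline C$, the forward orbit of $g(p)$ stays in $A\cap\overline{U_y}$ and so converges to some $y_j\in\overline{U_y}$. Here $j\ge i$ by $(*_{i-1})$, and then $y_j=y$ by (\ref{eq:top}).

If $C$ is empty there is nothing to do. Otherwise transversality gives $\dim S_y\le\dim M$, so $S_y\subset\Sigma$. By (\ref{eq:top}), $y$ has a neighborhood $O$ disjoint from the $U_{y_j}$ with $j<i$. Apply Lemma \ref{LE:flat}; replacing $g$ by $\psi_T\circ g$ affects neither $C$ nor $(*_{i-1})$. By (ii), (iii) and the closedness of $A$, all the $G_s$ take values in $E$. Choose a smooth $\kappa:M\to[0,1]$ with compact support in $N$ and equal to $1$ near $C$, and define
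\[
g'(p)=G_{\kappa(p)}(p)\ \text{ on }N,\qquad g'=g\ \text{ elsewhere}.
\]
Replacing $\kappa$ by $s\kappa$ gives a homotopy from $g$ to $g'$ in $E$.

\emph{The map $g'$ satisfies $(*_i)$.} Suppose $g'(p)\in U_{y_j}$ with $j\le i$; we show that $p\notin R(g')$. If $p\in C$, then $g'$ sends a neighborhood of $p$ into $S_y$. If $p\notin\mathrm{spt}\,\kappa$, then $g'=g$ near $p$, and $p\notin R(g)$ by $(*_{i-1})$ and the definition of $C$. In the remaining case $p\in N\setminus C$. Then $g'(p)\in O$, so $j=i$ and $p=(0,z)$ by (i). Hence $g(p)\in U_y$, and so $p\notin R(g)$. Thus $g$ sends some neighborhood $\{|\xi|<\eta\}\times Z'$ of $p$ into $\Sigma$. By (ii) and (iii) so does every $G_s$, and therefore so does $g'$.

\emph{The cutoff can be chosen so that $g'$ is transversal.} Each $G_s$ is transversal, by (ii) for $s<1$, and by (iii) and the Smale condition for $s=1$. At points where $\kappa$ is $0$ or $1$ we have $d\kappa=0$, so $g'$ is transversal there. Now consider the cutoffs $\kappa_c=c\kappa/(1-\kappa+c\kappa)$ for $c>0$. Where $0<\kappa<1$, the map $(p,c)\mapsto(p,\kappa_c(p))$ is a local diffeomorphism, so $(p,c)\mapsto G_{\kappa_c(p)}(p)$ is transversal. There are countably many unstable manifolds, so by Sard's theorem almost every $\kappa_c$ will do.\epf

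A \textbf{local chain current} is a current which is locally a finite integer combination of smooth simplices. The boundary $\partial$ is the adjoint of the exterior derivative.

\begin{THE}\label{THE:chains}
Let $x$ be a critical point.
\begin{enumerate}
\item[(a)] $\overline{S_x}$ is compact/forward and lies in $S_x\cup\bigcup_{\#y>\#x}S_y$.
\item[(b)] $S_x$ has locally finite volume, and integration over $S_x$ is a local chain current.
\item[(c)] $\partial S_x$ is a locally finite integer combination of the $S_y$ with $y\in\overline{S_x}$ and $\#y=\#x+1$. The coefficient of $S_y$ is the signed number of flow lines from $x$ to $y$, that is, the intersection number of $\partial D_x$ with $U_y$, cooriented by $S_y$.
\end{enumerate}
\end{THE}

\pf Since $S_x=D_x^+$, its closure is c/f by Lemma \ref{LE:compact}. We prove (a) and (b) by induction on $m=\dim S_x$, the case $m=0$ being trivial. The sphere $M=\partial D_x$ is transversal, because $S_x$ is transversal and the flow is tangent to every $U_y$. Fix $b>f(x)$ and apply Lemma \ref{LE:deform} to $M$. Attach the homotopy to $D_x$ as a collar, and reparametrize it to be stationary near the seam. We obtain a smooth map $G$ of a closed $m$-disk $D$ such that
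\[
G(D)\subset S_x\cup\Sigma,\qquad G(\partial D)\subset\Sigma\cup\{f>b\},
\]
where $\Sigma$ is a finite union of stable manifolds of dimension less than $m$. The point $x$ has just one preimage, and near it $G$ is the identity of $D_x$.

Let $S'=S_x\cap\{f<b\}$, which is connected. By induction $\overline\Sigma$ misses $S_x$. So $G^{-1}(S')=G^{-1}(\{f<b\}\setminus\overline\Sigma)$ is an open subset of the interior of $D$. The map $G:G^{-1}(S')\to S'$ is proper because $D$ is compact, and its degree, computed at $x$, is one. In particular it is onto. Hence $S'$ has finite volume, and $\overline{S'}\subset G(D)\subset S_x\cup\Sigma$. Since $\Sigma$ has $m$-dimensional measure zero, the area formula gives
\[
S_x=G_*[D]\quad\text{as currents on }\{f<b\}.
\]
As $b$ is arbitrary, (a) and (b) follow.

By Stokes' theorem, $\partial S_x=g_*[\partial D]$ on $\{f<b\}$, where $g=G|_{\partial D}$. By (a), each $S_y\subset\Sigma$ of dimension $m-1$ is open in $\Sigma$. The same degree argument therefore gives $g_*[\partial D]=\sum d_yS_y$ on $\{f<b\}$, where $d_y$ is the degree of $g$ over $y$.

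It remains to identify $d_y$, for $\#y=\#x+1$ and $f(y)<b$. By (\ref{eq:smale}), $U_y$ can meet $\Sigma\cup\{f>b\}$ only at $y$, so $d_y$ is the intersection number of $g$ with $U_y$. The homotopy from $M$ to $g$ lies in $(S_x\setminus\{x\})\cup\Sigma$. This set avoids $\overline{U_y}\setminus U_y$, by (\ref{eq:smale}) and part (a) for $-f$. So $g$ and $M$ have the same intersection number with $U_y$.\epf

Applied to $-f$, the theorem gives the corresponding statements for the $U_x$.

\section{Forward Supports: the Cells of a Sublevel Set}

Let $\cE^*$, $\cD'^*$ and $\cC^*$ be the sheaves of smooth forms, currents and local chain currents. They are graded by degree (codimension), with $d=(-1)^{k+1}\partial$ in degree $k$. The letter $\cF$ stands for any one of them. Accordingly $\Ks$ stands for $\Rs$ in the first two cases and for $\Zs$ in the third.

In each case $\cF$ is a soft resolution of $\Ks$. This is standard, but we recall the reason for $\cC$. Restricting a chain to a generic sublevel set of a smooth function cuts its simplices into triangulable pieces, which gives softness. If a finite chain $R$ in $\Rs^n$, of dimension less than $n$, is closed near $p$, then some ray from $p$ misses $\mathrm{spt}\,\partial R$. Translating $R$ far away in the opposite direction sweeps out a chain whose boundary is $\pm R$ near $p$. Finally, a closed $n$-chain is locally an integer constant.

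We use the following facts about soft resolutions ([G], Chapter II, \S\S3--4). The complex $\cF_\cf$ of sections with c/f support computes $H^*_\cf(Y,\Ks)$. For locally closed $W\subset Y$, the complex $\Gamma_c(W,\cF)$ of compactly supported germs along $W$ computes $H^*_{cpt}(W,\Ks)$, naturally in $\cF$. If $W'$ is closed in $W$, the restriction $\Gamma_c(W,\cF)\to\Gamma_c(W',\cF)$ is onto, with kernel $\Gamma_c(W\setminus W',\cF)$.

\begin{DEF}
The \textbf{$\cS$-complex} ${}_\Ks\cS^*_\cf$ consists of the currents $\sum a_xS_x$, with $a_x\in\Ks$, such that each $Y_b$ contains only finitely many $x$ with $a_x\ne0$.
\end{DEF}

By Theorem \ref{THE:chains} such a sum is locally finite, has c/f support and determines its coefficients. Moreover $dS_x=\sum n_x^yS_y$, where the integers $n_x^y$ count flow lines with signs. Thus ${}_\Zs\cS^*_\cf\subset\cC^*_\cf$ and ${}_\Rs\cS^*_\cf\subset\cD'^*_\cf$ are subcomplexes.

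If $U_x$ meets a compact set $K$, then $x\in\overline{K^+}$. So by Lemma \ref{LE:compact}, \emph{the family of all $U_x$ with $x\in Y_b$ is locally finite}. These $U_x$ lie in $Y_b$ and have locally finite volume. Hence (\ref{eq:P}) defines a map $\bP:\cE^*_\cf\to{}_\Rs\cS^*_\cf$.

Fix $b$, and let $W_k$ be the union of the $U_x$ with $x\in Y_b$ and $\#x\le k$. By local finiteness and Theorem \ref{THE:chains}(a), $W_k$ is closed and $W_k\setminus W_{k-1}$ is the topological disjoint union of its $k$-cells $U_x$. We filter $\cF_b=\Gamma_c(Y_b,\cF)$ by
\[
\cF_b(k)=\Gamma_c(Y_b\setminus W_{k-1},\cF),\qquad
\mathrm{gr}^k\cF_b=\cF_b(k)/\cF_b(k+1)=\Gamma_c(W_k\setminus W_{k-1},\cF).
\]

\begin{LE}\label{LE:cells}
The complex $\cF_b(n+1)$ is acyclic. The cohomology of $\mathrm{gr}^k\cF_b$ is concentrated in degree $k$, and it has a basis $e_x$ indexed by the critical points $x\in Y_b$ of index $k$. A $k$-cycle $\alpha$ of $\mathrm{gr}^k\cE_b$ has class $\sum(\int_{U_x}\alpha)\,e_x$. For $\cF=\cD'$ or $\cC$, the germ of $S_x$ lies in $\cF_b(k)$ and has class $e_x$.
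\end{LE}

\pf The set $Y_b\setminus W_n$ consists of the points of $Y_b$ whose orbit rises above $b$. The flow identifies it with the product of $[0,\infty)$ and the regular part of $f^{-1}(b)$. Such a product has no compactly supported cohomology. The next two statements describe $H^*_{cpt}$ of a disjoint union of oriented copies of $\Rs^k$.

By Theorem \ref{THE:chains}(a) and (\ref{eq:smale}), $\overline{S_x}$ meets $W_k$ only at $x$. Take coordinates near $x$ with $S_x=\{v=0\}$ and $U_x=\{u=0\}$. There $S_x$ is the current $\delta_0(v)\,dv$. It differs from a bump form in $v$ of integral one by $d\eta$, where $\eta$ is a current in $v$ alone with small support. So its class is $e_x$ over $\Rs$, and hence also over $\Zs$.\epf

\begin{THE}[Harvey--Minervini]\label{THE:morse}
For a weakly proper Smale gradient flow, the maps
\[
\bI:{}_\Zs\cS^*_\cf\hookrightarrow\cC^*_\cf,\qquad
\bI:{}_\Rs\cS^*_\cf\hookrightarrow\cD'^*_\cf,\qquad
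\bP:\cE^*_\cf\to{}_\Rs\cS^*_\cf
\]
are chain maps and induce isomorphisms in cohomology. In particular $H^k({}_\Ks\cS^*_\cf)\approx H^k_\cf(Y,\Ks)$ for $\Ks=\Zs$ and $\Ks=\Rs$.
\end{THE}

\pf First we check that $\bP$ is a chain map. By Theorem \ref{THE:chains}, $\partial U_y=\sum m_y^xU_x$, and we need $m_y^x=n_x^y$ when $\#x=k$ and $\#y=k+1$. Take $b\ge f(x),f(y)$, and let $\alpha\in\cE_b(k)$ represent $e_x$. Then $\alpha$ and $S_x$ have the same class in $H^k(\mathrm{gr}^k\cD'_b)$. Applying the connecting homomorphism, $d\alpha$ and $dS_x$ have the same class in $H^{k+1}(\mathrm{gr}^{k+1}\cD'_b)$. The coefficients of $e_y$ in these classes are $\int_{U_y}d\alpha=m_y^x$ and $n_x^y$.

Let $\cS_b$ be the quotient of $\cS_\cf$ obtained by discarding the terms with $f(x)>b$, and filter it by degree. The maps $\bI:\cS_b\to\cF_b$ and $\bP:\cE_b\to\cS_b$ are well defined and preserve the filtrations. By Lemma \ref{LE:cells} they are quasi-isomorphisms on the graded pieces and on the last step. The filtrations are finite, so these maps are quasi-isomorphisms by the five lemma.

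Now let $b$ run through the positive integers. By the definition of c/f sets,
\[
\cF_\cf=\varprojlim\cF_b\qquad\text{and}\qquad\cS_\cf=\varprojlim\cS_b,
\]
with surjective transition maps. So the mapping cone of each of our three maps is the limit of a surjective tower of acyclic complexes. Such a limit is acyclic. Indeed, given a cycle, choose a primitive $\beta_b$ at each level. The image of $\beta_{b+1}$ differs from $\beta_b$ by an exact term $d\gamma$. Correcting $\beta_{b+1}$ by the differential of a lift of $\gamma$, successively for $b=1,2,\dots$, makes the primitives compatible.\epf

In [HM] the operator $\bP$ also acts on chains $R$ whose simplices are transversal, by $\bP(R)=\sum(U_x\bullet R)\,S_x$, where $\bullet$ is the intersection number. Every class in $H^*(\cC_\cf)$ contains such a chain, since a generic small isotopy makes a cycle transversal. The next proposition shows that this version of $\bP$ also induces an isomorphism, and that both versions are inverse to $\bI$.

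\begin{PROP}
Let $\alpha$ be a closed form or a closed transversal chain, with c/f support. Then $\bP\alpha$ is closed and cohomologous to $\alpha$, in $\cD'_\cf$ or in $\cC_\cf$ respectively.
\end{PROP}

\pf Let $k=\deg\alpha$, let $\cF$ be $\cD'$ or $\cC$ respectively, and put $\mathbf{Q}=1-\bI\bP$. By Lemma \ref{LE:cells}, $\cF_b(j)$ has no cohomology in degrees $<j$, and $\cE_b/\cE_b(j)$ has none in degrees $\ge j$. So a form can be written in $\cE_b$ as $\alpha=\alpha'+d\eta$ with $\alpha'\in\cE_b(k)$. A transversal chain misses $W_{k-1}$, and we take $\alpha'=\alpha$ and $\eta=0$. Its class in $\mathrm{gr}^k$ is $\sum(U_x\bullet\alpha)\,e_x$, by the local computation in Lemma \ref{LE:cells}.

In both cases $\alpha'$ and $\bP\alpha'$ have the same class in $\mathrm{gr}^k\cF_b$. Since $d\alpha'=0$, the connecting homomorphism shows that $d\bP\alpha'=0$. Since $H^k(\cF_b(k+1))=0$, we get $\mathbf{Q}\alpha'=d\gamma$ with $\gamma\in\cF_b(k)$. So $\beta_b=\gamma+\mathbf{Q}\eta$ is a primitive of $\mathbf{Q}\alpha$ in $\cF_b$.

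Up to an exact term, $\beta_b$ is independent of the choices. Indeed, two choices of $\eta$ differ by a $(k-1)$-cycle of $\cE_b/\cE_b(k)$. Its class comes from $H^{k-1}(\mathrm{gr}^{k-1}\cE_b)$, on which $\mathbf{Q}$ induces zero. So two choices of $\beta_b$ differ by a cycle which is exact modulo $\cF_b(k)$, and hence exact, as $H^{k-1}(\cF_b(k))=0$. Choices at level $b+1$ restrict to choices at level $b$. The $\beta_b$ can therefore be made compatible as in the previous proof.\epf

\section{Novikov Theory}

Let $\omega$ be a closed 1-form with nondegenerate zeros on a closed Riemannian manifold $X$, and assume that its gradient flow is Smale. Let $Y\to X$ be the minimal covering on which $\omega$ becomes exact, say equal to $df$. As before $Y$ is oriented. The deck group is $\pi\approx\Zs^q$, with generators $t_1,\dots,t_q$, and $f\circ t^\nu=f+\chi(\nu)$ for an injective homomorphism $\chi:\Zs^q\to\Rs$. Circle valued functions correspond to $q=1$ and need no separate treatment.

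\begin{DEF}
The \textbf{Novikov ring} $\Lambda_\Ks$ is the ring of formal series $\sum a_\nu t^\nu$, with $a_\nu\in\Ks$, having for each $b$ only finitely many nonzero terms with $\chi(\nu)\le b$.
\end{DEF}

The next lemma is the usual length estimate, cf.\ [L], [HM].

\begin{LE}\label{LE:wp}
The gradient flow of $f$ on $Y$ is weakly proper.
\end{LE}

\pf Since $X$ is compact, $Y$ is complete, and there are $r,c>0$ such that distinct critical points are more than $3r$ apart and $|df|\ge c$ outside the $r$-balls around them. A path whose endpoints are $3r$ apart has length at least $r$ outside these balls. If it is part of a broken flow line, $f$ varies by at least $cr$ along it. So the part of a broken flow line in $f^{-1}([a,b])$ is bounded.\epf

The group $\pi$ acts on currents by pushforward. If $R$ has c/f support and $\sum a_\nu t^\nu\in\Lambda_\Ks$, only finitely many terms of $\sum a_\nu t^\nu_*R$ meet a given $Y_b$. Thus $\cF_\cf$ and $\cS_\cf$ are complexes of $\Lambda_\Ks$-modules. Choose one lift $x$ of each zero of $\omega$. The corresponding $S_x$ form a finite basis of $\cS_\cf$ over $\Lambda_\Ks$, and the differential counts flow lines by Theorem \ref{THE:chains}(c). So ${}_\Zs\cS^*_\cf$ is the \textbf{Novikov complex}.

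\begin{THE}[Harvey--Minervini]\label{THE:novikov}
The map $\bP$ induces an isomorphism of finite dimensional $\Lambda_\Rs$-vector spaces $H^k_\cf(Y,\Rs)\approx H^k({}_\Rs\cS^*_\cf)$. There are isomorphisms of finitely generated $\Lambda_\Zs$-modules
\[
H^k({}_\Zs\cS^*_\cf)\ \approx\ H^k_\cf(Y,\Zs)\ \approx\ H^k_{cpt}(Y,\Zs)\otimes_{\Zs[\pi]}\Lambda_\Zs ,
\]
the first of which is induced by $\bI$.
\end{THE}

\pf The lifted flow is Smale, and it is weakly proper by Lemma \ref{LE:wp}, so Theorem \ref{THE:morse} applies. The maps $\bI$ and $\bP$ commute with $\pi$ and preserve the property of being supported in $\{f>b\}$. Hence they are $\Lambda_\Ks$-linear. The finiteness statements follow from Algebraic Facts 1 and 2 of the appendix.

For the last isomorphism, lift a smooth triangulation of $X$ to $Y$, and let $\cK^*\subset\cC^*$ be the sheaves of simplicial chains. They form a resolution of $\Zs$, because $Y$ is an oriented manifold. Each $\cK^k$ is a locally finite sum of constant sheaves on closed simplices. The oscillation of $f$ on simplices is uniformly bounded, so the simplices meeting a c/f set have c/f union. Since simplices are compact and contractible, $\cK^k$ has no higher cohomology with compact or with c/f supports. Therefore $\cK_{cpt}\subset\cC_{cpt}$ and $\cK_\cf\subset\cC_\cf$ are quasi-isomorphisms.

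Now $\cK_{cpt}$ is free of finite rank over $\Zs[\pi]$, and $\cK_\cf=\cK_{cpt}\otimes_{\Zs[\pi]}\Lambda_\Zs$. By Algebraic Fact 3 this tensor product commutes with cohomology.\epf

\section*{Appendix}

Write $L=\Zs[\pi]$ and $\Lambda=\Lambda_\Zs$. The \textbf{leading coefficient} $l(\alpha)$ of a nonzero series is the coefficient of its term with least $\chi(\nu)$. It is multiplicative. If $l(\alpha)$ is invertible, the geometric series inverts $\alpha$. This proves:

\bigskip
\noi\textbf{Algebraic Fact 1} \emph{$\Lambda_\Rs$ is a field.}

\bigskip
The second fact is the Euclidean algorithm.

\bigskip
\noi\textbf{Algebraic Fact 2} \emph{$\Lambda$ is a principal ideal domain.}

\bigskip
\pf In a nonzero ideal $J$ choose $\alpha$ with $l(\alpha)$ positive and minimal. For $\gamma\in J$ let $\beta=\gamma/\alpha\in\Lambda_\Rs$. Suppose $\beta\notin\Lambda$, and let $ct^\nu$ be its first term with $c\notin\Zs$. Let $\beta_0\in L$ be the sum of the preceding terms and $\lfloor c\rfloor t^\nu$. Then $\gamma-\beta_0\alpha\in J$ has leading coefficient $(c-\lfloor c\rfloor)\,l(\alpha)$, contradicting minimality.\epf

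For the third we use Newton polygons, in the spirit of Bieri and Groves [BG].

\bigskip
\noi\textbf{Algebraic Fact 3} \emph{$\Lambda$ is flat over $L$.}

\bigskip
\pf We must show that $J\otimes_L\Lambda\to\Lambda$ is injective for every nonzero ideal $J\subset L$. Since $L$ is factorial and $\Lambda$ is a domain, we may divide $J$ by its greatest common divisor and assume that this is $1$. The kernel $\mathrm{Tor}_1^L(L/J,\Lambda)$ is a $\Lambda$-module killed by $J$. So it suffices to prove that $J\Lambda=\Lambda$.

Write $J\Lambda=\alpha\Lambda$, and suppose that a prime $p$ divides $l(\alpha)$. It does not divide $\alpha$, since it would then divide every element of $J$. For $c>0$ and nonzero $\beta=\sum b_\nu t^\nu\in\Lambda$, put
\[
v_c(\beta)=\min_\nu\,\big(\chi(\nu)+c\,\mathrm{ord}_p\,b_\nu\big).
\]
This is a concave, piecewise linear function of $c$. Also $v_c(\beta\gamma)=v_c(\beta)+v_c(\gamma)$, as in Gauss's lemma: look at the first minimizing term of each factor. The function $v_c(\alpha)$ has positive slope for small $c$ and is bounded above, so it has a corner at some $c_0>0$. By concavity the same is true, at the same $c_0$, for every nonzero multiple of $\alpha$.

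Consequently every nonzero element of $J$ has two exponents $\nu\ne\nu'$ with $\chi(\nu-\nu')\in c_0\Zs$. Since $\chi$ is injective, all these differences $\nu-\nu'$ lie on one line through the origin. On the other hand, for each $i$ the ideal $J$ contains a nonzero element not involving $t_i$. To see this, note that by Gauss's lemma $J$ generates the unit ideal of Laurent polynomials in $t_i$ over the fraction field of the other variables, and clear denominators. So every coordinate vanishes on that line, which is absurd. Hence $l(\alpha)=\pm1$ and $\alpha$ is a unit.\epf

\begin{center}
{\footnotesize REFERENCES}
\end{center}
{\footnotesize
\begin{description}
\setlength{\itemsep}{0pt}
\item[{[AM]}] A. ABBONDANDOLO and P. MAJER, Stable foliations and CW-structure induced by a Morse-Smale gradient-like flow, arXiv:2003.07134
\item[{[BG]}] R. BIERI and J.R.J. GROVES, The geometry of the set of characters induced by valuations, \emph{J. reine angew. Math.} \textbf{347} (1984) 168--195
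\item[{[CP]}] D. CIBOTARU and W. PEREIRA, Non-tame Morse-Smale flows and odd Chern-Weil theory, arXiv:2004.00729
\item[{[De]}] B. DENG, The \v{S}il'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation, \emph{J. Differential Equations} \textbf{79} (1989) 189--231
\item[{[F]}] M. FARBER, \emph{Topology of Closed One-Forms}, Amer. Math. Soc. 2004
\item[{[G]}] R. GODEMENT, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann 1973
\item[{[HL]}] F.R. HARVEY and H.B. LAWSON, Finite volume flows and Morse theory, \emph{Ann. of Math.} \textbf{153} (2001) 1--25
\item[{[HM]}] F.R. HARVEY and G. MINERVINI, Morse Novikov theory and cohomology with forward supports, arXiv:math/0212295
\item[{[L]}] F. LATOUR, Existence de 1-formes ferm\'ees non singuli\`eres dans une classe de cohomologie de de Rham, \emph{Publ. Math. IHES} \textbf{80} (1994) 135--194
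\item[{[La]}] F. LAUDENBACH, On the Thom-Smale complex, appendix in \emph{Ast\'erisque} \textbf{205} (1992)
\item[{[Lt]}] J. LATSCHEV, Gradient flows of Morse-Bott functions, \emph{Math. Ann.} \textbf{318} (2000) 731--759
\item[{[M]}] G. MINERVINI, A current approach to Morse and Novikov theories, \emph{Rend. Mat. Appl.} (7) \textbf{36} (2015) 95--195
\item[{[Mi]}] J. MILNOR, \emph{Lectures on the h-Cobordism Theorem}, Princeton Univ. Press 1965
\item[{[N]}] S.P. NOVIKOV, Multivalued functions and functionals. An analogue of the Morse theory, \emph{Soviet Math. Dokl.} \textbf{24} (1981) 222--226
\item[{[P1]}] A.V. PAJITNOV, On the sharpness of Novikov type inequalities for manifolds with free abelian fundamental group, \emph{Math. USSR Sbornik} \textbf{68} (1991) 351--389
\item[{[P2]}] A.V. PAJITNOV, On the Novikov complex for rational Morse forms, \emph{Ann. Fac. Sci. Toulouse} \textbf{4} (1995) 297--338
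\item[{[Pa]}] J. PALIS, On Morse-Smale dynamical systems, \emph{Topology} \textbf{8} (1969) 385--404
\item[{[Q]}] L. QIN, An application of topological equivalence to Morse theory, arXiv:1102.2838
\item[{[S]}] L. SHILNIKOV et al., \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World Scientific 1998
\item[{[W]}] K. WEHRHEIM, Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing, arXiv:1205.0713
\end{description}
}

\end{document}
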